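\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\hyp}{\text{-}}
\newcommand{\RCAo}{\mathsf{RCA}_0}
\newcommand{\ACAo}{\mathsf{ACA}_0}
\newcommand{\ATRo}{\mathsf{ATR}_0}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\PCA}{\Pi^1_1\hyp\mathsf{CA}_0}
\newcommand{\BR}{\beta^1_0\mathsf{RFN}}
\newcommand{\TLPP}{\mathsf{TLPP}}
\newcommand{\Ram}{\hyp\mathsf{Ram}}
\newcommand{\Det}{\hyp\mathsf{Det}}
\newcommand{\sRam}{\hyp\mathsf{SeqRam}}
\newcommand{\sDet}{\hyp\mathsf{SeqDet}}
\newcommand{\J}{\mathsf{J}}
\DeclareMathOperator{\HJ}{HJ}
\DeclareMathOperator{\TJ}{TJ}
\DeclareMathOperator{\KB}{KB}
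\DeclareMathOperator{\WO}{WO}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\B}{B}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\geT}{\geq_{\mathrm{T}}}
\newcommand{\lea}{\leq^{\mathrm{a}}_{\mathrm{T}}}
\newcommand{\half}{\tfrac12}

\title{Ramsey's theorem and determinacy, level by level,\\ in the $\Pi^1_2$ consequences of $\PCA$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we find the exact positions of pseudo Ramsey's theorem and pseudo determinacy in the hierarchy $\BR(n)$, by which Suzuki and Yokoyama axiomatized the $\Pi^1_2$ consequences of $\PCA$.
Over $\RCAo$, pseudo Ramsey's theorem for $\Sigma^0_{n+1}$ classes is equivalent to pseudo determinacy for $(\Sigma^0_1)_{n+1}$ games, and both are equivalent to a reflection principle strictly between $\BR(n)$ and $\BR(n+1)$.
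Their sequential forms are equivalent to $\BR(n+1)$.
We answer both questions of Suzuki and Yokoyama, and extend the equivalences to all countable ordinals.
\end{abstract}

\section{Introduction}
Many theorems studied in reverse mathematics are $\Pi^1_2$ sentences.
Such a theorem may be provable from $\PCA$, but it cannot be equivalent to this system, so a finer scale is needed to measure it.
Towsner \cite{Towsner} gave the first steps of such a scale. The strongest of his principles is the transfinite leftmost path principle $\TLPP$.

Suzuki and Yokoyama \cite{SY} extended the scale to all $\Pi^1_2$ consequences of $\PCA$.
Their principle $\BR(n)$ says that every set $X$ belongs to a coded $\omega$-model of $\ACAo$ in which the $n$-th hyperjump $\HJ^n(X)$ exists.
Their main theorem is that, over $\ACAo^+$, each of
\[
\{\BR(n)\}_{n\in\omega},\qquad \{\rel(\Sigma^0_n\Ram)\}_{n\in\omega},\qquad \{\rel((\Sigma^0_1)_n\Det)\}_{n\in\omega}
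\]
axiomatizes these consequences.
Here $\Sigma^0_n\Ram$ is the Galvin--Prikry theorem for $\Sigma^0_n$ classes, and $(\Sigma^0_1)_n\Det$ is determinacy for the $n$-th level of the difference hierarchy. The pseudo version $\rel(\cdot)$ tests a solution only against sets arithmetical in the instance and the solution.

That theorem matches the three hierarchies only cofinally.
It derives $\BR(n)$ from Ramsey's theorem at an unspecified level, and from determinacy through a game of Pacheco and Yokoyama \cite{PY} whose stated level is exponential in $n$.
Two questions are left open in \cite[Sections 6 and 7]{SY}.
Does $\rel(\Sigma^0_{n+1}\Ram)$ imply $\BR(n)$?
Can $\rel((\Sigma^0_1)_2\Det)$ be separated from its lower bound $\TLPP$, or from its upper bound $\BR(1;\ATRo)$?

In this paper, we determine every level.
Let $\BR(n+\half)$ be $\BR(n)$ with the additional requirement that, in the model, the Turing jump of $Z=\HJ^n(X)$ can be iterated along every $Z$-computable well-order.
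We show that for each $n\in\omega$, over $\RCAo$,
\begin{align*}
\rel(\Sigma^0_{n+1}\Ram)&\leftrightarrow\rel((\Sigma^0_1)_{n+1}\Det)\leftrightarrow\BR(n+\half),\\
\rel(\Sigma^0_{n+1}\sRam)&\leftrightarrow\rel((\Sigma^0_1)_{n+1}\sDet)\leftrightarrow\BR(n+1),
\end{align*}
where the second line concerns sequences of instances (Theorem \ref{main}).
Thus the Ramsey hierarchy and the determinacy hierarchy coincide, and they alternate strictly with the hierarchy $\BR(n)$.
The first question has a positive answer. So has the second, on both sides (Corollary \ref{answers}):
\[
\TLPP<\rel((\Sigma^0_1)_2\Det)<\BR(1;\ATRo).
\]
We also prove the equivalences with an arbitrary well-order $\alpha$ in place of $n$ (Theorem \ref{transfinite}). This extends the three axiomatizations to transfinitely iterated hyperjumps (Corollary \ref{conservation}).

The closest earlier work on Ramsey's theorem is by Marcone and Osso \cite{MO}, building on Solovay \cite{Solovay} and Tanaka \cite{TanakaRam}.
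They showed that a jump ideal containing $X$ and homogeneous sets for all $\Delta^0_{n+1}(X)$ classes contains $\HJ^n(X)$, and it is suggested in \cite{SY} that a formalization of their work would answer the first question.
They also proved that lightface $\Sigma^0_{n+1}\Ram$ is equivalent to the existence of $\HJ^n(\varnothing)$ over a theory extending $\ATRo$.
Such a base theory cannot see the half step, and we work over $\ACAo$.
For games, Tanaka \cite{TanakaDet} showed that $(\Sigma^0_1)_2$ determinacy gives transfinite jumps of a hyperjump.
Our upper bound for games refines his argument and its extension in \cite{SY}, both of which assume $\ATRo$.

The hierarchy has been developed in other directions as well.
Freund \cite{Freund} and Suzuki \cite{Suzuki} related it to transfinite induction.
Freund, Kowalik and Manca \cite{FKM} characterized $\BR(1;\ATRo)$ by a well-ordering principle.
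Aguilera, Suzuki and Yokoyama \cite{ASY} generalized the axiomatization by $\BR(n)$ to strong dependent choice.

\section{Preliminaries}
We follow Simpson \cite{Simpson} for second-order arithmetic.
We write $\omega$ for the standard numbers and $\N$ for the numbers of the theory.
A set is identified with its characteristic function, and an infinite set with its increasing enumeration $f\in[\N]^\N$. The letters $g,h$ in $g\subseteq h$ always denote infinite sets, and $\subseteq^*$ is inclusion up to a finite set.
We write $f[l]$ for the initial segment of $f$ of length $l$, and put $f_{+m}(x)=f(x+m)$.
Pairs are coded by Cantor's function, and $\TJ$ is the Turing jump.

An \emph{arithmetical operator} is given by a fixed arithmetical formula, possibly with number parameters. We say that $W$ is \emph{arithmetical in} $Z$ if it is the value of such an operator at $Z$.
All inductions inside $\ACAo$, including transfinite ones, will be on arithmetical formulas.

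\subsection{Trees and hierarchies}
Fix nonempty trees $T(k,Z)$ whose sets of paths form the usual enumeration of the $\Pi^0_1(Z)$ subclasses of $\N^\N$, such that $\sigma\in T(k,Z)$ is a primitive recursive relation of $k$, $\sigma$ and $Z[|\sigma|]$. Put
\[
\HJ(Z)=\{k: T(k,Z)\text{ is ill-founded}\}.
\]
The set $\HJ(Z)$ uniformly computes $Z$ and the leftmost path of each ill-founded $T(k,Z)$.
By the normal form theorem, we can choose the indexing so that each $\Sigma^1_1$ formula $\varphi(x,Z)$ has an index $a\in\omega$ for which $\ACAo$ proves that $\varphi(x,Z)$ holds if and only if $T((a,x),Z)$ is ill-founded.
Write $p_a(x)=(a,(a,x))$. Taking $a$ to be an index of $\psi$, we get the following form of the recursion theorem.

\begin{lemma}\label{diag}
For each $\Sigma^1_1$ formula $\psi(a,x,Z)$ there is $a\in\omega$ such that $\ACAo$ proves that $T(p_a(x),Z)$ is ill-founded if and only if $\psi(a,x,Z)$.
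\end{lemma}

We write $\KB(T)$ for the Kleene--Brouwer order of $T$. Over $\ACAo$, it is a well-order if and only if $T$ is well-founded \cite[V.1.3]{Simpson}.

\begin{definition}
Let $L$ be a linear order and $H\subseteq L\times\N$. Put $H_b=\{k:(b,k)\in H\}$ and $H^b=\{(c,k)\in H:c<_Lb\}$.
We call $H$ a \emph{$\Gamma$-hierarchy along $L$ over $Z$} if $H_b=\Gamma(b,Z\oplus H^b)$ for all $b\in L$.

Let $\alpha$ be a well-order. We write $b<\alpha$ if $b$ is in its field, and regard $\alpha$ as the largest element of $\alpha+1$.
We write $Z^{(\alpha)}$ and $\HJ^\alpha(Z)$ for $Z\oplus H$, where $H$ is the $\TJ$-hierarchy and the $\HJ$-hierarchy along $\alpha$ over $Z$, respectively.
Let $\J_\alpha$ be the assertion that $Z^{(\alpha)}$ exists for every $Z$.
\end{definition}

Hierarchies along well-orders are unique, as one sees by considering the least level at which two of them differ.
Over $\ACAo$, $\J_\alpha$ implies $\J_{\alpha+1}$. For $n\in\omega$, $\ACAo$ proves $\J_n$, and $\HJ^n(Z)$ is the usual iterate up to Turing equivalence.

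\begin{lemma}\label{down}
($\ACAo$) If $Z=\HJ^\alpha(X)$, then every $\omega$-submodel which satisfies $\ACAo$ and contains $\alpha$ and $Z$ satisfies $Z=\HJ^\alpha(X)$.
\end{lemma}
\begin{proof}
Write $Z=X\oplus Y$. Each ill-founded $T(k,X\oplus Y^b)$ has a path computable from $Y_b$.
\end{proof}

\subsection{Hyperjumps and $\beta$-models}
A coded $\omega$-model is a \emph{$\beta$-model} if it is correct about $\Sigma^1_1$ formulas with parameters from it.
Over $\ACAo$, every coded $\beta$-model satisfies $\ATRo$ \cite[VII.2.7]{Simpson}. Hence it satisfies open determinacy and the open Ramsey theorem \cite[V.8.7, V.9.7]{Simpson}.
We need the construction of \cite[VII.2.9]{Simpson} in a uniform form, so we recall it.

\begin{lemma}\label{beta}
There is an arithmetical operator $\B$ such that $\ACAo$ proves that if $\HJ(Z)$ exists, then $\B(\HJ(Z))$ is a coded $\beta$-model containing $Z$.
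\end{lemma}
\begin{proof}
For $f\in\N^\N$, put $f_n(i)=f((n,i))$ and $Z_j=Z\oplus f_0\oplus\dots\oplus f_{j-1}$.
Consider the class of those $f$ such that, for each $n=(k,j)$ with $f_n(0)=0$, the function $(f_n)_{+1}$ is a path of $T(k,Z_j)$.
This is a $\Pi^0_1(Z)$ class containing the constant function $1$. Let $f$ be its leftmost member, which is uniformly computable from $\HJ(Z)$.

If $T(k,Z_j)$ has a path $g$ and $n=(k,j)$, then $f_n(0)=0$.
Otherwise, since $j\leq n$, we would get a member further to the left by replacing $f_n$ with $\langle0\rangle\ast g$ and each $f_m$, $m>n$, with the constant $1$.
So the sets computable from some $Z_j$ form a $\beta$-model. They can be enumerated arithmetically in $Z\oplus f$.
\end{proof}

The next lemma allows a recursion to use one hyperjump at each step. We mostly apply it with $\gamma=0$ and $A=X$.

\begin{lemma}\label{rec}
($\ACAo$) Let $\Gamma$ be an arithmetical operator and $\gamma,\alpha\leT X$ be well-orders. Assume that $\HJ^{\gamma+\alpha}(X)$ exists and $A\leT\HJ^\gamma(X)$.
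Then there is $D$ arithmetical in $\HJ^{\gamma+\alpha}(X)$ such that, for all $b<\alpha$, $\HJ(A\oplus D^b)$ exists and $D_b=\Gamma(b,\HJ(A\oplus D^b))$.
\end{lemma}
\begin{proof}
Write $\HJ^{\gamma+\alpha}(X)=X\oplus Y$, and regard $\alpha$ as a final segment of $\gamma+\alpha$.
Let $i$ code the parameters of $\Gamma$ and the indices of $\gamma$, $\alpha$ and $A$.
For a number $a$, define $D[a]$ by
\[
D[a]_c=\Gamma(c,\{k:p_a(i,c,k)\in Y_c\})\quad\text{for $c$ in $\alpha$}.
\]
For $b$ in $\alpha$, the set $A\oplus D[a]^b$ is arithmetical in $X\oplus Y^b$, uniformly in $a,i,b$.
Thus there is a $\Sigma^1_1$ formula $\psi$ such that $\psi(a,(i,b,k),X\oplus Y^b)$ says that $T(k,A\oplus D[a]^b)$ is ill-founded.
Take $a$ by Lemma \ref{diag} and put $D=D[a]$. Then $\{k:p_a(i,b,k)\in Y_b\}=\HJ(A\oplus D^b)$, as required.
\end{proof}

\section{Half levels of the $\BR$-hierarchy}
In this section, we define the new levels and place them among the known ones.
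We begin with the condition which makes up the half step.

\begin{definition}
Let $\ATR(Z)$ be the assertion that $Z^{(L)}$ exists for every well-order $L\leT Z$.
A \emph{descending jump sequence above $Z$} is a sequence $\langle Z_j\rangle_j$ such that $Z\oplus\TJ(Z_{j+1})\leT Z_j$ for all $j$.
\end{definition}

The next two lemmas adapt classical arguments on descending sequences of degrees and pseudohierarchies; see \cite{Steel} and \cite[V.4, V.5]{Simpson}.

\begin{lemma}\label{ideal}
($\ACAo$) Let $\langle Z_j\rangle_j$ be a descending jump sequence above $Z$.
Then $\I=\{W:\forall j\,(W\leT Z_j)\}$ is a coded $\omega$-model of $\ACAo$ containing $Z$.
If $\Gamma$ is an arithmetical operator, $W,L\in\I$ and $L$ is a well-order, then the $\Gamma$-hierarchy along $L$ over $W$ exists and belongs to $\I$.
\end{lemma}
\begin{proof}
The class $\I$ is a Turing ideal closed under $\TJ$, and it can be enumerated arithmetically in the sequence.

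We show by induction on $b\in L+1$ that every $Z_j$ computes a $\Gamma$-hierarchy over $W$ along $\{c:c<b\}$. This statement is arithmetical.
Assume it below $b$, and fix $j$.
Let $H$ be the set of $(c,k)$ such that $c<b$ and $k\in\Gamma(c,W\oplus G)$ for some hierarchy $G\leT Z_j$ along $\{c':c'<c\}$.
By uniqueness, $H$ is the hierarchy along $\{c:c<b\}$.
It is computable from $Z_j^{(r)}$, where $r\in\omega$ depends only on $\Gamma$.
Since $j$ is arbitrary and $Z_{j+r}^{(r)}\leT Z_j$, the statement holds for $b$.
\end{proof}

\begin{lemma}\label{ATRZ}
There are primitive recursive functions $s_0,s_1$ such that $\ACAo$ proves that the following are equivalent for each $Z$.
\begin{enumerate}
\item $\ATR(Z)$.
\item There is a descending jump sequence above $Z$.
\item There is $u:\N\to2$ such that $u(k)=i$ whenever $T(s_i(k),Z)$ is ill-founded and $T(s_{1-i}(k),Z)$ is well-founded.
\end{enumerate}
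\end{lemma}
\begin{proof}
In this proof, a hierarchy is a $\TJ$-hierarchy over $Z$.
By Lemma \ref{diag}, take $a$ such that $L=\KB(T(p_a(0),Z))$ is ill-founded if and only if there is a hierarchy along $L$.
Choose $s_i$ so that $T(s_i((b,x)),Z)$ is ill-founded if and only if $b\in L$ and some hierarchy $H$ along $\{c:c\leq_Lb\}$ has $H_b(x)=i$.

Suppose that there is a hierarchy $H$ along $L$. Then $u=H$ witnesses (3). Moreover $L$ has a descending sequence $\langle b_j\rangle_j$, and $Z_j=H_{b_j}$ witnesses (2).
By Lemma \ref{ideal}, (2) implies (1).

It remains to obtain a hierarchy along $L$ from (1) and from (3). By the choice of $L$, we may assume that $L$ is a well-order. Then (1) applies directly.
Given $u$ as in (3), put $H=\{(b,x):b\in L\land u((b,x))=1\}$.
If $H^b$ is a hierarchy below $b$, then adding $\TJ(Z\oplus H^b)$ at $b$ gives the unique hierarchy along $\{c:c\leq_Lb\}$. So $H_b=\TJ(Z\oplus H^b)$ by (3).
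By induction, $H$ is a hierarchy along $L$.
\end{proof}

\begin{definition}
Let $\alpha$ be a well-order. A coded $\omega$-model is \emph{$\alpha$-closed} if it contains $\alpha$ and satisfies $\ACAo+\J_\alpha$.
\begin{itemize}
\item $\BR(\alpha)$ says that every $X\geT\alpha$ belongs to an $\alpha$-closed model in which $\HJ^\alpha(X)$ exists.
\item $\BR(\alpha+\half)$ says that every $X\geT\alpha$ belongs to an $\alpha$-closed model in which $\HJ^\alpha(X)$ exists and $\ATR(\HJ^\alpha(X))$ holds.
\end{itemize}
\end{definition}

For $n\in\omega$, every coded $\omega$-model of $\ACAo$ is $n$-closed, so $\BR(n)$ is the principle of \cite[Section 3]{SY}.
We recall two more principles from \cite[Section 4]{SY}.
Write $\M\in_\beta\M'$ if $\M\in\M'$ and $\M$ is a $\beta$-submodel of $\M'$. Then $\BR(n;\sigma)$ says that for every $X$ there are coded $\omega$-models with
\[
X\in\M_0\in_\beta\dots\in_\beta\M_n\quad\text{and}\quad\M_n\models\ACAo+\sigma.
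\]
The principle $\TLPP$ says that for every ill-founded tree $T$ and well-order $L$, there is a path $g$ of $T$ such that $(T\oplus g)^{(L)}$ exists and computes no path to the left of $g$.

For $\Pi^1_2$ statements, we write $\sigma<\tau$ if $\ACAo+\tau$ proves the $\omega$-model reflection of $\sigma$, that is, that every set belongs to a coded $\omega$-model of $\ACAo+\sigma$.
For sentences, $\tau$ then implies both $\sigma$ and the consistency of $\ACAo+\sigma$, so it is strictly stronger.

\begin{theorem}\label{position}
\leavevmode
\begin{enumerate}
\item Over $\ACAo$, $\BR(\half)$ is equivalent to $\ATRo$.
\item $\BR(\alpha)<\BR(\alpha+\half)<\BR(\alpha+1)$, uniformly for well-orders $\alpha\geq1$.
\item $\BR(n-1;\TLPP)<\BR(n+\half)<\BR(n;\ATRo)$ for $1\leq n<\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Being a descending jump sequence above $X$ is arithmetical, and hence absolute. So $\BR(\half)$ implies $\ATRo$ by Lemmas \ref{ideal} and \ref{ATRZ}.
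Conversely, $\ATRo$ gives such a sequence, and a coded $\omega$-model of $\ACAo$ containing it.

(2) Let $X\geT\alpha$, and work in a model given by $\BR(\alpha+\half)$.
Put $Z=\HJ^\alpha(X)$ and $\M_0=\B(\HJ(X))$.

We first check that, for each $A\in\M_0$, the set $\HJ^\alpha(A)$ exists and is arithmetical in $Z$.
Apply Lemma \ref{rec} over $X$ to the following operator.
At the least element of $\alpha$ it returns $\HJ(A\oplus\varnothing)$, which is arithmetical in $\M_0$ and so in $\HJ(X)$.
At a later $b$ it returns $\HJ(A\oplus D^b)$, which is uniformly computable from $\HJ(X\oplus D^b)$ because the first column of $D$ computes $A$.

The model $\I$ of Lemma \ref{ideal} is $\alpha$-closed and contains $Z$, hence $\HJ^\alpha(A)$.
By Lemma \ref{down}, it witnesses the instance of $\BR(\alpha)$ at $A$.
This instance is $\Sigma^1_1$, so it holds in $\M_0$. Thus $X\in\M_0\models\BR(\alpha)$.
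If we start from $\BR(\alpha+1)$, we use $\B(\HJ(Z))$ in place of $\I$. It satisfies $\ATRo$, so we obtain $\M_0\models\BR(\alpha+\half)$.

(3) For the first inequality, work in a model given by $\BR(n+\half)$ for $X$.
Put $Z=\HJ^n(X)$ and $\M_i=\B(\HJ(\HJ^i(X)))$ for $i<n$. Then $X\in\M_0\in_\beta\dots\in_\beta\M_{n-1}$.

We claim that $\M_{n-1}\models\TLPP$. Let $T$ be an ill-founded tree and $L$ a well-order in this $\beta$-model.
The leftmost path $g$ of $T$ is arithmetical in $\M_{n-1}$, so $T,L,g$ are arithmetical in $Z$.
By Lemma \ref{ideal}, $(T\oplus g)^{(L)}$ exists. Hence the conclusion of $\TLPP$ for $T,L$ is true. It is $\Sigma^1_1$, so it holds in $\M_{n-1}$.
Our chain therefore witnesses the instance of $\BR(n-1;\TLPP)$ at each $A\in\M_0$. These instances are $\Sigma^1_1$, so $\M_0\models\BR(n-1;\TLPP)$.

For the second inequality, take $X\in\M_0\in_\beta\dots\in_\beta\M_n\models\ATRo$ and work in $\M_n$.
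Let $A\in\M_0$. Successively for $i<n$, the set $\HJ^{i+1}(A)$ is arithmetical in $\M_i$. So $Z=\HJ^n(A)$ exists.
By $\ATRo$, some coded $\omega$-model of $\ACAo$ contains a descending jump sequence above $Z$.
By Lemmas \ref{down} and \ref{ATRZ}, it witnesses the instance of $\BR(n+\half)$ at $A$. Again this instance holds in $\M_0$.
\end{proof}

A pseudo principle solves one instance at a time, and different instances give different models.
So our lower bounds must obtain both $\HJ^\alpha(X)$ and $\ATR(\HJ^\alpha(X))$ from a single instance.
For this purpose we put the two tasks in a common form.

\begin{definition}\label{query}
Let $\alpha\leT X$ be a well-order. A \emph{query} is a number $q=(b,k)$ with $b\leq\alpha$, and $b$ is its \emph{level}.
It is a \emph{lower query} if $b<\alpha$, and a \emph{top query} otherwise.
For a set $V$, let $V^b$ be the set of queries in $V$ of level below $b$. Put
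\begin{align*}
&T^0_q(V)=\N^{<\N},\quad T^1_q(V)=T(k,X\oplus V^b)&&\text{if $b<\alpha$},\\
&T^i_q(V)=T(s_i(k),X\oplus V^\alpha)\quad(i=0,1)&&\text{if $b=\alpha$}.
\end{align*}
A set $U$ is \emph{correct at} a lower query $q$ if $q\in U$ exactly when $T^1_q(U)$ is ill-founded.
It is \emph{correct at} a top query $q$ if $U(q)=i$ whenever $T^i_q(U)$ is ill-founded and $T^{1-i}_q(U)$ is well-founded.
\end{definition}

\begin{lemma}\label{correct}
($\ACAo$) If $U$ is correct at all lower queries, then $X\oplus U^\alpha=\HJ^\alpha(X)$. If it is correct at all queries, then $\ATR(\HJ^\alpha(X))$ also holds.
\end{lemma}
\begin{proof}
The first part is the definition of $\HJ^\alpha(X)$, and the second is Lemma \ref{ATRZ}.
\end{proof}

\section{Ramsey's theorem and hyperjumps}
In this section, we work in $\ACAo$, fix a well-order $\alpha\leT X$, and assume $\J_\alpha$. The last assumption gives a meaning to classes of rank $1+\alpha$.

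\begin{definition}
For $f\in[\N]^\N$, let $H(f)$ be the $\TJ$-hierarchy along $\alpha+1$ over $X\oplus f$.
The \emph{$\Sigma^0_{1+\alpha}(X)$ class with index $e$} is $\{f:e\in H(f)_\alpha\}$. Thus these classes are defined by the $\Sigma^0_1$ formulas in $(X\oplus f)^{(\alpha)}$.

A set $h$ is \emph{homogeneous} for a class if the class contains all $g\subseteq h$ or none.
It is homogeneous for a sequence $\langle\mathcal A_j\rangle_j$ of classes if $h_{+j}$ is homogeneous for $\mathcal A_j$ for each $j$.
\end{definition}

For $\alpha=n\in\omega$, these are the usual $\Sigma^0_{n+1}(X)$ classes by Post's theorem.

\begin{theorem}\label{ramsey}
($\ACAo$) Let $\alpha\leT X$ be a well-order and assume $\J_\alpha$.
\begin{enumerate}
\item Every $\Sigma^0_{1+\alpha}(X)$ class has a homogeneous set if and only if $\HJ^\alpha(X)$ exists and $\ATR(\HJ^\alpha(X))$ holds.
\item Every $X$-computable sequence of $\Sigma^0_{1+\alpha}(X)$ classes has a homogeneous set if and only if $\HJ^{\alpha+1}(X)$ exists.
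\end{enumerate}
In each case, the forward implication needs only one instance, whose index depends only on the index of $\alpha$ relative to $X$.
\end{theorem}

\subsection{From hyperjumps to homogeneous sets}
The open case follows from Avigad's proof \cite{Avigad}. We include it to show which recursion is used.

\begin{lemma}\label{openram}
Assume $\ATR(Z)$, and let $W$ and $d\in[\N]^\N$ be arithmetical in $Z$. Then every $\Sigma^0_1(W)$ class has a homogeneous set $h\subseteq d$.
\end{lemma}
\begin{proof}
Write the class as $\{f:\exists l\,(f[l]\in S)\}$ with $S\leT W$. We may assume $\varnothing\notin S$.
Let $T$ be the tree of finite subsets of $d$ which have no subset in $S$. A path of $T$ is homogeneous, so assume that $T$ is well-founded.
Call a finite set outside $T$ \emph{good} if it is in $S$, and \emph{bad} otherwise.

By recursion along $\KB(T)$, we label each $\sigma\in T$ and choose an infinite set $P_\sigma\subseteq d$.
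Let $y_n$ be the least element of $d$ which lies above $\sigma$ and $y_0,\dots,y_{n-1}$, and belongs to $P_\tau$ for each $\tau<_{\KB}\sigma$ with code at most $n$.
Each $\sigma\ast\langle y_n\rangle$ already has a label. Call $\sigma$ good if infinitely many of them are good, and bad otherwise.
Let $P_\sigma$ consist of those $y_n$ for which $\sigma\ast\langle y_n\rangle$ has the label of $\sigma$.
This hierarchy exists by Lemmas \ref{ideal} and \ref{ATRZ}. By induction, the $P_\sigma$ are infinite and $\subseteq^*$-decreasing.

Choose $h\in[\N]^\N$ with $h(n)\in P_\sigma$ for all $\sigma\in T$ such that $\sigma\subseteq h[n]$.
Then $\sigma\ast\langle x\rangle$ has the label of $\varnothing$ whenever $\sigma\in T$ and $\sigma\ast\langle x\rangle\subseteq h$.
Since $h$ is not a path of $T$, it has an inclusion-minimal finite subset in $S$. This subset is good and has the above form, so $\varnothing$ is good.
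Hence every $g\subseteq h$ leaves $T$ at a member of $S$.
\end{proof}

Next we remove one Turing jump with each hyperjump. At finite levels this is the idea of \cite[VI.6.2]{Simpson}.
We code finite sets $s$ so that the number $(e,s)$ exceeds every element of $s$.

\begin{lemma}\label{reduce}
Assume that $\HJ^\alpha(X)$ exists. Then there are $D$, $d\in[\N]^\N$ and $\langle h_b\rangle_{b<\alpha}$, all arithmetical in $\HJ^\alpha(X)$, with the following properties.
\begin{enumerate}
\item For $g\subseteq d$, the set $H(g)^\alpha$ is uniformly computable from $X\oplus D\oplus g$.
\item For $b<\alpha$ and $e\in\N$, the set $(h_b)_{+(e,\varnothing)}$ is homogeneous for $\{g:e\in H(g)_b\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct $D_b=(h_b,w_b)$ for $b<\alpha$, where $w_b:\N\to2$ and the $h_b$ are infinite and $\subseteq^*$-decreasing.
Let $b\leq\alpha$, and suppose that $D^b$ has these properties.

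Put $d_b(0)=0$. Let $d_b(n+1)$ be the least number above $d_b(n)$ which belongs to $(h_c)_{+(e,s)}$ whenever $c$ precedes $b$ in $\alpha+1$ and the numbers $c$, $e$ and all elements of $s$ are at most $d_b(n)$.
Then $d_b\leT X\oplus D^b$, and $d_b\subseteq^*h_c$ for $c<b$.
For a finite set $s$ and $g\in[\N]^\N$ lying above $s$, put
\[
K_b(s,g)=\{(c,e):c<b\land w_c(e,(s\cup g)\cap[0,x_{c,e}])=1\},
\]
where $x_{c,e}$ is the least element of $g$ which is at least as large as the numbers $c$ and $e$.
This set is uniformly computable from $X\oplus D^b\oplus g$. So the classes
\[
\mathcal O_{(e,s)}=\{g\text{ above }s:e\in\TJ(X\oplus(s\cup g)\oplus K_b(s,g))\}
\]
are uniformly $\Sigma^0_1(X\oplus D^b)$.

If $b<\alpha$, let $\M=\B(\HJ(X\oplus D^b))$. Choose $d_b\supseteq k_0\supseteq k_1\supseteq\cdots$, where $k_j$ is the first infinite subset of the preceding set, in the enumeration of $\M$, which is homogeneous for $\mathcal O_j$ in $\M$.
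As $\M$ is a $\beta$-model, $k_j$ exists and is really homogeneous.
Let $h_b(j)$ be the least element of $k_j$ above $h_b[j]$, and put $w_b(j)=1$ if and only if $k_j\in\mathcal O_j$. Note that $(h_b)_{+j}\subseteq k_j$.

This describes an arithmetical operator applied to $\HJ(X\oplus D^b)$; let it return $\varnothing$ if $D^b$ lacks the assumed properties.
Lemma \ref{rec} gives $D$, and by arithmetical induction every $D^b$ has these properties.

Now fix $f\in[\N]^\N$. We prove the following by induction on $b$, for all splittings $f=s\cup g$ into a finite initial segment $s$ and the rest $g$. Since $f$ is fixed, the statements are arithmetical in $X$, $D$ and $H(f)$.
\begin{enumerate}
\item[(a)] If $b\leq\alpha$ and $g\subseteq d_b$, then $K_b(s,g)=H(f)^b$.
\item[(b)] If $b<\alpha$ and $g\subseteq(h_b)_{+(e,s)}$, then $e\in H(f)_b$ if and only if $w_b(e,s)=1$.
\end{enumerate}
For (a), let $c<b$ and $t=f\cap[0,x_{c,e}]$. By the definition of $d_b$, we have $f\setminus t\subseteq(h_c)_{+(e,t)}$, so (b) for $c$ applies.
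For (b), we have $g\subseteq k_{(e,s)}\subseteq d_b$. By (a), $e\in H(f)_b$ is equivalent to $g\in\mathcal O_{(e,s)}$, and hence to $w_b(e,s)=1$.

The lemma follows by taking $d=d_\alpha$ and $s=\varnothing$.
\end{proof}

\subsection{From homogeneous sets to hyperjumps}
Say that $f$ \emph{bounds} $\sigma$ if $\sigma(x)\leq f(x)$ for all $x<|\sigma|$, and that $f$ \emph{majorizes} a tree if it bounds a node of every length.
By K\H{o}nig's lemma, a majorized tree is ill-founded. Conversely, if a tree is ill-founded, then every infinite set has a subset which majorizes it.
This way of coding hyperjumps is standard; see \cite{Solovay}, \cite[VI.6.1]{Simpson} and \cite[Section 6]{SY}.

For $f\in[\N]^\N$ and lower queries $q$, we define $v(q,f)\in\{0,1\}$ and a set $V(f)$ by
\begin{equation}\label{guess}
\begin{split}
&v(q,f)=1\leftrightarrow f\text{ majorizes }T^1_q(V(f)),\\
&V(f)=\{q:q\text{ is a lower query and }v(q,f_{+q})=1\}.
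\end{split}
\end{equation}
This is a recursion on the level of $q$ for the array $\langle v(q,f_{+m})\rangle_{q,m}$. It has at most one solution, by arithmetical induction.

To see that a solution exists, let $\langle g_j\rangle_j$ be any $f$-computable sequence in $[\N]^\N$.
By Kleene's recursion theorem there is a primitive recursive $p$ such that, for each lower query $q$ of level $b$, we have $p(q,j,m)\in H(f)_b$ if and only if $(g_j)_{+m}$ does not majorize
\[
T^1_q(\{q':q'\text{ has a level }c<b\text{ and }p(q',j,m+q')\notin H(f)_c\}).
\]
Indeed, this is a $\Sigma^0_1$ condition on $X\oplus f\oplus H(f)^b$.
We solve \eqref{guess} by putting $v(q,(g_j)_{+m})=0$ exactly when $p(q,j,m)\in H(f)_b$.
This also shows that $v(q,g_j)$ and $V(g_j)$ are uniformly computable from $(X\oplus f)^{(\alpha)}$, and that $v(q,f)=0$ is uniformly $\Sigma^0_1$ in $X\oplus f\oplus H(f)^b$.

Say that $q$ is \emph{stable on $h$} if $v(q,g)=v(q,g_{+1})$ for all $g\subseteq h_{+q}$.
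In that case $v(q,g)=v(q,g_{+m})$ by induction on $m$. So $v(q,\cdot)$ agrees on any two subsets of $h_{+q}$ with a common tail.

\begin{lemma}\label{stable}
If all lower queries are stable on $h$, then $V(g)=V(h)$ for all $g\subseteq h$, and $V(h)$ is correct at all lower queries.
\end{lemma}
\begin{proof}
If $g\subseteq h$, then $g_{+q}\subseteq h_{+q}$ for every $q$. So $V$ agrees on any two subsets of $h$ with a common tail.
In particular, for $g\subseteq h$ and lower $q$,
\begin{equation}\label{major}
q\in V(g)\leftrightarrow g_{+q}\text{ majorizes }T^1_q(V(g)).
\end{equation}

Fix $g\subseteq h$. Suppose that $V(g)$ and $V(h)$ differ at $q$, and take $q$ of least level. Then $T=T^1_q(V(g))=T^1_q(V(h))$.
If $q\in V(h)$, then $q\in V(g)$ by \eqref{major}, because $g\geq h$ pointwise.
So $q\in V(g)$ and $q\notin V(h)$.
For each $l$, the set $g^l=h_{+q}[l]\ast g_{+(q+l)}$ is a subset of $h_{+q}$ having a common tail with $g$.
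Thus $v(q,g^l)=1$ and $V(g^l)=V(g)$, so $g^l$ majorizes $T$.
It follows that $h_{+q}$ bounds a node of $T$ of length $l$, for every $l$. This gives $q\in V(h)$, a contradiction.

If $q\in V(h)$, then $T^1_q(V(h))$ is ill-founded by \eqref{major}.
Conversely, if this tree is ill-founded, take $g\subseteq h$ which majorizes it. Then $g_{+q}$ majorizes it too, so $q\in V(g)=V(h)$.
\end{proof}

We extend $v$ to top queries $q$ as a partial function.
Search for the lexicographically least pair $(l,i)$, $i<2$, such that $f$ bounds no node of $T^{1-i}_q(V(f))$ of length $l$, and put $v(q,f)=i$.
For $\langle g_j\rangle_j$ as above, $v(q,g_j)$ is uniformly partial computable from $(X\oplus f)^{(\alpha)}$.
Stability of a top query is defined as before, with the requirement that the values exist.

\begin{definition}
Put $f_{\mathrm{odd}}=\langle f(1),f(3),\dots\rangle$ and $f_{\mathrm{even}}=\langle f(2),f(4),\dots\rangle$.
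Let $\mathcal C$ be the $\Sigma^0_{1+\alpha}(X)$ class of those $f$ such that, for some query $q<f(0)$, the values $v(q,f_{\mathrm{odd}})$ and $v(q,f_{\mathrm{even}})$ are defined and different.
\end{definition}

\begin{lemma}\label{ramlower}
If $\mathcal C$ has a homogeneous set, then some set is correct at all queries.
\end{lemma}
\begin{proof}
Let $h$ be homogeneous. Put $N=3^{h(0)}+1$ and $g_j(x)=h(1+Nx+j)$ for $j<N$.
Each $v(q,g_j)$ is $0$, $1$ or undefined. So there are $j<j'$ for which these outcomes agree at all queries $q<h(0)$.
The set $\{h(0)\}\cup g_j\cup g_{j'}$ has odd part $g_j$ and even part $g_{j'}$, so it is not in $\mathcal C$. Hence no subset of $h$ is in $\mathcal C$.

Put $h^*(x)=h(2x+2)$. We claim that if $v(q,g)$ is defined for all $g\subseteq h$, then $q$ is stable on $h^*$.
Let $g\subseteq(h^*)_{+q}$, and let $\hat g(x)$ be the successor of $g(x)$ in $h$.
Then $q<h(q+1)<g(0)$ and $g(x)<\hat g(x)<g(x+1)$.
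Neither $\{h(q+1)\}\cup g\cup\hat g$ nor $\{h(q+1)\}\cup\hat g\cup g_{+1}$ is in $\mathcal C$. Therefore
\[
v(q,g)=v(q,\hat g)=v(q,g_{+1}),
\]
which proves the claim.

By the claim and Lemma \ref{stable}, $Y=V(h^*)$ is correct at all lower queries, and $V(g)=Y$ for all $g\subseteq h^*$.
Put $d=h^{**}$ and
\[
U=Y\cup\{q:q\text{ is a top query and }v(q,d_{+q})=1\}.
\]
Let $q$ be a top query such that $T^i_q(Y)$ is ill-founded and $T^{1-i}_q(Y)$ is well-founded.
Then $v(q,g)$ is defined for all $g\subseteq h^*$. By the claim applied to $h^*$, $q$ is stable on $d$.
Take $g\subseteq d_{+q}$ which majorizes $T^i_q(Y)$, so that $v(q,g)=i$.
By stability, $v(q,d_{+q}[l]\ast g_{+l})=i$ for all $l$.
Since $V$ is constant on the subsets of $h^*$, the search defining $v(q,d_{+q})$ has the same result on $d_{+q}[l]\ast g_{+l}$ for large $l$. Thus $U(q)=i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ramsey}]
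(1) The forward implication follows from Lemmas \ref{ramlower} and \ref{correct}.
Conversely, take $D$ and $d$ from Lemma \ref{reduce}. On the subsets of $d$, each $\Sigma^0_{1+\alpha}(X)$ class agrees with a $\Sigma^0_1(X\oplus D)$ class, and Lemma \ref{openram} applies.

(2) We use the lemmas with $\alpha+1$ in place of $\alpha$.
For queries $q$ of level at most $\alpha$, the classes $\mathcal A_q=\{f:v(q,f)=0\}$ are uniformly $\Sigma^0_{1+\alpha}(X)$. Put $\mathcal A_j=\varnothing$ for all other $j$.
All these queries are stable on any set homogeneous for $\langle\mathcal A_j\rangle_j$. So $\HJ^{\alpha+1}(X)$ exists by Lemmas \ref{stable} and \ref{correct}.
Conversely, let $\langle e_j\rangle_j$ be a sequence of indices and take $h_\alpha$ from Lemma \ref{reduce}. Any increasing $h$ with $h(n)\in\bigcap_{j\leq n}(h_\alpha)_{+(e_j,\varnothing)}$ for all $n$ is homogeneous for the sequence.
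\end{proof}

\section{Determinacy and hyperjumps}
In this section, we prove the same characterization for games. Players $0$ and $1$ alternately choose numbers, and player $0$ starts.
We use the description of the difference hierarchy by mind changes.

\begin{definition}
Let $\alpha\leT X$ be a well-order, and let $-1$ be a new least element. A \emph{$(\Sigma^0_1)_{1+\alpha}(X)$ game} is given by $X$-computable functions
\[
\kappa:\N^{<\N}\to\{0,1\},\qquad r:\N^{<\N}\to\{-1\}\cup(\alpha+1)
\]
such that $\kappa(\varnothing)=1$ and $r(\sigma\ast\langle x\rangle)\leq r(\sigma)$, with strict inequality if $\kappa(\sigma\ast\langle x\rangle)\neq\kappa(\sigma)$.
The winner of a play $f$ is player $\lim_l\kappa(f[l])$.
\end{definition}

\begin{remark}
For $\alpha=n\in\omega$, these are the $(\Sigma^0_1)_{n+1}$ games of \cite{SY}. There player $0$ wins if $\psi_1\land\lnot(\psi_2\land\lnot(\cdots\psi_{n+1}))$ holds, where each $\psi_j$ is $\Sigma^0_1(X)$.
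Given $\kappa$, let $\psi_j$ say that $\kappa$ changes at least $j$ times.
Conversely, let $j(\sigma)$ be the largest $j$ such that $\sigma$ verifies $\psi_1,\dots,\psi_j$ in fewer than $|\sigma|$ steps. Put $r(\sigma)=n-j(\sigma)$, and let $\kappa(\sigma)=1$ if and only if $j(\sigma)$ is even.
\end{remark}

A sequence of games is \emph{determined} if there is a sequence $\langle(i_j,S_j)\rangle_j$ such that $S_j$ is a winning strategy for player $i_j$ in the $j$-th game.

\begin{theorem}\label{det}
($\ACAo$) Let $\alpha\leT X$ be a well-order.
\begin{enumerate}
\item Every $(\Sigma^0_1)_{1+\alpha}(X)$ game is determined if and only if $\HJ^\alpha(X)$ exists and $\ATR(\HJ^\alpha(X))$ holds.
\item Every $X$-computable sequence of $(\Sigma^0_1)_{1+\alpha}(X)$ games is determined if and only if $\HJ^{\alpha+1}(X)$ exists.
\end{enumerate}
In each case, the forward implication needs only one instance, whose index depends only on the index of $\alpha$ relative to $X$.
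\end{theorem}

\subsection{From hyperjumps to strategies}
The open case is the pseudohierarchy argument of \cite[V.8]{Simpson}.

\begin{lemma}\label{opendet}
($\ACAo$) Assume $\ATR(Z)$, and let $E\subseteq\N^{<\N}$ be arithmetical in $Z$. Then the game which player $0$ wins by reaching $E$ is determined.
\end{lemma}
\begin{proof}
A \emph{ranking} along a linear order is a hierarchy $R$ such that $\sigma\in R_b$ if and only if one of the following holds:
$\sigma\in E$;
player $0$ moves at $\sigma$ and some $\sigma\ast\langle x\rangle$ is in $\bigcup_{c<b}R_c$;
player $1$ moves at $\sigma$ and every $\sigma\ast\langle x\rangle$ is in $\bigcup_{c<b}R_c$.
By Lemma \ref{diag}, there is a linear order $L\leT E$ which is ill-founded if and only if it carries a ranking with $\varnothing\notin\bigcup_bR_b$.

If $L$ has a descending sequence $\langle b_l\rangle_l$, take such a ranking. Player $1$ wins by keeping each position $\sigma$ outside $R_{b_{|\sigma|}}$.
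If $L$ is a well-order, it carries a ranking by Lemmas \ref{ideal} and \ref{ATRZ}, and then $\varnothing\in\bigcup_bR_b$. Player $0$ wins by decreasing the least $b$ with $\sigma\in R_b$ until the play reaches $E$.
\end{proof}

\begin{proof}[Proof of the backward implications in Theorem \ref{det}]
(1) Let $(\kappa,r)$ be a game. We label certain positions $\sigma$ by a player $\lambda(\sigma)$.
Suppose that all $\tau$ with $r(\tau)<r(\sigma)$ are labelled. The \emph{local game at $\sigma$} starts from $\sigma$.
If the play reaches a position $\tau$ with $r(\tau)<r(\sigma)$, its winner is $\lambda(\tau)$ for the first such $\tau$. Otherwise its winner is $\kappa(\sigma)$.
This game is open for one of the players. We choose $\lambda(\sigma)$ and a winning strategy $S_\sigma$ for player $\lambda(\sigma)$ in it.

If $r(\sigma)=-1$, take $\lambda(\sigma)=\kappa(\sigma)$ and the constant strategy $0$.
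For $b<\alpha$, let $D_b$ consist of the choices for all $\sigma$ with $r(\sigma)=b$.
Their local games are computable from $X\oplus D^b$, so they are determined in the $\beta$-model $\B(\HJ(X\oplus D^b))$.
For each of them, take the first pair of a player and a winning strategy in this model. The strategy is really winning, and the choice is arithmetical in $\HJ(X\oplus D^b)$.
So Lemma \ref{rec} gives $D$, arithmetical in $\HJ^\alpha(X)$.
Finally, if $r(\varnothing)=\alpha$, Lemma \ref{opendet} gives $\lambda(\varnothing)$ and $S_\varnothing$.

Player $i=\lambda(\varnothing)$ now follows $S_\varnothing$, and switches to $S_\tau$ whenever $r$ drops at a position $\tau$. Each such $\tau$ has label $i$.
In any play, $r$ drops only finitely often. Let $\tau$ be the last position where it drops, or $\varnothing$ if there is none.
Player $i$ wins the local game at $\tau$ with no further drop, so $\kappa$ has the constant value $i$ from $\tau$ on.

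(2) Carry out the same recursion along $\alpha+1$, for all games of the sequence at once. This labels every position, so Lemma \ref{opendet} is not needed.
\end{proof}

\subsection{From strategies to hyperjumps}
We use games in which a player may challenge an oracle answer of the opponent, as in \cite[Proposition 6]{PY}.
Here the level of the disputed query serves as the counter $r$, and we add a top level at which both players build paths.

\begin{definition}
For a query $q$, the \emph{debate} $G_q$ has two roles, $0$ and $1$. In round $l=0,1,\dots$, role $0$ moves and then role $1$ moves. Role $i$ has two options.
\begin{itemize}
\item It may \emph{continue} by playing a number $\sigma_i(l)$ and a bit $V_i(l)$. It loses at once if $\langle\sigma_i(0),\dots,\sigma_i(l)\rangle\notin T^i_q(V_i)$. This test uses only the bits played so far.
\item It may \emph{challenge} a query $q'$ of smaller level than $q$ for which the bit $V_{1-i}(q')$ has been played. The players then leave $G_q$ and start $G_{q'}$, with the challenged player in role $V_{1-i}(q')$.
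\end{itemize}
A play has only finitely many challenges. If its last debate goes on forever, then role $1$ of that debate wins in the case of a lower query, and the play is a \emph{draw} in the case of a top query.
\end{definition}

We read a number which codes no legal move as continuing with $(0,0)$, and we insert dummy moves to keep the players alternating.

\begin{lemma}\label{debate}
($\ACAo$) Let $U$ be a set of queries. Call $q$ \emph{safe} if role $U(q)$ has a strategy in $G_q$ which never loses.
If all lower queries are safe, then $U$ is correct at every safe query.
\end{lemma}
\begin{proof}
Let $S$ witness that $q$ is safe, and put $i=U(q)$.
No play following $S$ enters a new debate $G_{q'}$ with the opponent in role $U(q')$.
Otherwise the opponent could go on with a strategy witnessing that $q'$ is safe. Since $G_{q'}$ has no draws, $S$ would lose.

Suppose that $T^{1-i}_q(U)$ has a path. Let the opponent play this path and the bits of $U$, and challenge as soon as $S$ disagrees with $U$ at a query of smaller level than $q$.
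A challenge of $q'$ by either player would put the opponent in role $U(q')$. So no challenge occurs.
Neither player leaves its tree, so the debate goes on forever, and $S$ builds a path of $T^i_q(U)$.
If $q$ is a lower query, we also get $i=1$, since $S$ does not lose.

Thus, if $T^{1-i}_q(U)$ is ill-founded, so is $T^i_q(U)$. For a top query, this is correctness.
For a lower query with $i=1$, the tree $T^0_q(U)=\N^{<\N}$ is ill-founded, and hence so is $T^1_q(U)$.
For a lower query with $i=0$, we have shown that $T^1_q(U)$ has no path.
\end{proof}

\begin{proof}[Proof of the forward implications in Theorem \ref{det}]
(1) Consider the following game $G$. Player $0$ names a query $q$, player $1$ chooses a role, and they play $G_q$. A draw counts as a win for player $1$.

This is a $(\Sigma^0_1)_{1+\alpha}(X)$ game. Put $r=\alpha$ and $\kappa=1$ before the first debate and during a top debate.
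During a debate of level $b<\alpha$, put $r=b$ and let $\kappa$ be the player in role $1$.
After a player has left its tree, put $r=-1$ and let $\kappa$ be the other player.

A winning strategy for player $0$ would name some $q$ and give winning strategies for both roles in $G_q$. This is impossible, as they can be played against each other.
So if $G$ is determined, player $1$ has a winning strategy. Let $U$ be the set of queries for which it chooses role $1$.
Then every query is safe, and Lemmas \ref{debate} and \ref{correct} apply.

(2) Use the queries for $\alpha+1$. For $q$ of level at most $\alpha$, the debate $G_q$ with player $i$ in role $i$ is a $(\Sigma^0_1)_{1+\alpha}(X)$ game, with $r$ and $\kappa$ given by the level and role $1$ as above.
If this sequence is determined, let $U$ be the set of $q$ for which player $1$ wins. All lower queries for $\alpha+1$ are safe, so $\HJ^{\alpha+1}(X)$ exists by Lemmas \ref{debate} and \ref{correct}.
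\end{proof}

\section{Pseudo Ramsey's theorem, pseudo determinacy and $\BR$}
We now pass to the $\Pi^1_2$ statements. As in \cite{SY}, write $Z\lea W$ if, for some $m\in\N$, $W^{(m)}$ exists and computes $Z$.

\begin{definition}\label{pseudo}
Let $1\leq n<\omega$. The following two principles are from \cite[Sections 6 and 7]{SY}.
\begin{itemize}
\item $\rel(\Sigma^0_n\Ram)$: for each $\Sigma^0_n$ formula $\varphi(f,X)$ and each $X$, there is $h\in[\N]^\N$ such that $\varphi(h\circ g,X)$ has the same truth value for all $g\in[\N]^\N$ with $g\lea h\oplus X$.
\item $\rel((\Sigma^0_1)_n\Det)$: for each $X$ and each $(\Sigma^0_1)_n(X)$ game, one player has a strategy $S$ which defeats all strategies $S'\lea S\oplus X$.
\end{itemize}
We define $\rel(\Sigma^0_n\sRam)$ and $\rel((\Sigma^0_1)_n\sDet)$ in the same way for $X$-computable sequences of instances. The solution is now $h$ or $\langle(i_j,S_j)\rangle_j$, as in Sections 4 and 5, and it is tested against all sets which are $\lea$-reducible to its join with $X$.
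\end{definition}

\begin{theorem}\label{main}
Let $n\in\omega$. Over $\RCAo$,
\begin{enumerate}
\item $\rel(\Sigma^0_{n+1}\Ram)$, $\rel((\Sigma^0_1)_{n+1}\Det)$ and $\BR(n+\half)$ are equivalent;
\item $\rel(\Sigma^0_{n+1}\sRam)$, $\rel((\Sigma^0_1)_{n+1}\sDet)$ and $\BR(n+1)$ are equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
We first check that each statement implies $\ACAo$. For the reflection principles, see \cite[Section 2.2]{SY}. Each sequential principle implies the corresponding principle in (1).
Given a $2$-coloring of triples, apply $\rel(\Sigma^0_1\Ram)$ to the formula saying that $f[3]$ has color $1$. The solution is homogeneous for the coloring, so $\ACAo$ holds by \cite[III.7.6]{Simpson}.
Given a function $F$, consider the game with first moves $m,y,z$ which player $0$ wins if $F(z)=m\neq F(y)$.
Each strategy of player $0$ is defeated by a constant strategy. So $\rel(\Sigma^0_1\Det)$ gives a strategy $m\mapsto y(m)$ for player $1$, and the range of $F$ is $\{m:F(y(m))=m\}$. This gives $\ACAo$.

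We now reason in $\ACAo$. Assume one of the two reflection principles, and take a model $\M$ for $X$.
By Theorems \ref{ramsey} and \ref{det} in $\M$, each corresponding instance with parameter $X$ has a solution in the sense of $\M$.
A coded $\omega$-model of $\ACAo$ is closed under $\lea$, by arithmetical induction on the number of jumps. So this is a solution in the sense of Definition \ref{pseudo}.

Conversely, assume one of the pseudo principles in (1), and let $X$ be a set.
Let $W$ be a pseudo solution of the single instance in Theorem \ref{ramsey}(1) or \ref{det}(1), for $\alpha=n$.
The class $\NN=\{Z:Z\lea W\oplus X\}$ is a Turing ideal closed under $\TJ$. So it satisfies $\ACAo$, and $W$ is a solution in the sense of $\NN$. Hence
\[
\NN\models\HJ^n(X)\text{ exists and }\ATR(\HJ^n(X)).
\]
By Lemma \ref{ATRZ} in $\NN$, there is a descending jump sequence above $X$.
Since $X$ is arbitrary, $\ATRo$ holds by Lemma \ref{ideal}. Therefore $(W\oplus X)^{(\omega)}$ exists, $\NN$ is a coded $\omega$-model, and $\BR(n+\half)$ follows.

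The pseudo principles in (2) imply those in (1), and hence $\ATRo$. The same argument with part (2) of Theorem \ref{ramsey} or \ref{det} then gives $\BR(n+1)$.
\end{proof}

Combining Theorems \ref{main} and \ref{position}, we obtain the following.

\begin{corollary}\label{answers}
For $1\leq n<\omega$, let $\sigma$ be $\rel(\Sigma^0_{n+1}\Ram)$ or $\rel((\Sigma^0_1)_{n+1}\Det)$. Then
\begin{gather*}
\BR(n)<\sigma<\BR(n+1),\\
\BR(n-1;\TLPP)<\sigma<\BR(n;\ATRo).
\end{gather*}
In particular, $\TLPP<\rel((\Sigma^0_1)_2\Det)<\BR(1;\ATRo)$. For $n=0$, both principles are equivalent to $\ATRo$.
\end{corollary}

The proof of Theorem \ref{main} shows that each pseudo principle is equivalent to the assertion that every instance has a solution in the sense of some coded $\omega$-model of $\ACAo$.
At infinite ranks, the model must also be able to evaluate the classes. This leads to the following definition, which agrees with Definition \ref{pseudo} for $\alpha\in\omega$.

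\begin{definition}
For a well-order $\alpha$, let $\rel(\Sigma^0_{1+\alpha}\Ram)$ say that for each $X\geT\alpha$ and each index of a $\Sigma^0_{1+\alpha}(X)$ class, some $\alpha$-closed model containing $X$ satisfies that this class has a homogeneous set.
The other three principles at level $1+\alpha$ are defined in the same way.
\end{definition}

\begin{theorem}\label{transfinite}
$\ACAo$ proves that for every well-order $\alpha$,
\begin{align*}
\rel(\Sigma^0_{1+\alpha}\Ram)&\leftrightarrow\rel((\Sigma^0_1)_{1+\alpha}\Det)\leftrightarrow\BR(\alpha+\half),\\
\rel(\Sigma^0_{1+\alpha}\sRam)&\leftrightarrow\rel((\Sigma^0_1)_{1+\alpha}\sDet)\leftrightarrow\BR(\alpha+1).
\end{align*}
\end{theorem}
\begin{proof}
An $\alpha$-closed model satisfies $\ACAo+\WO(\alpha)+\J_\alpha$, and being $\alpha$-closed is the same as being $(\alpha+1)$-closed. So Theorems \ref{ramsey} and \ref{det} hold in it.
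The single instances in those theorems do not depend on the model, and the equivalences follow.
\end{proof}

Finally, we extend the three axiomatizations. The case $\alpha=1$ is the theorem of \cite{SY} quoted in the introduction, now over $\ACAo$, and the compactness argument is theirs.

\begin{corollary}\label{conservation}
Let $\alpha\geq1$ be a primitive recursive well-order, and let $T_\alpha$ be $\ACAo+\WO(\alpha)+\forall X\,(\HJ^\alpha(X)\text{ exists})$.
Over $\ACAo+\WO(\alpha)$, each of
\[
\{\BR(\alpha\cdot n)\}_{n\in\omega},\quad\{\rel(\Sigma^0_{1+\alpha\cdot n}\Ram)\}_{n\in\omega},\quad\{\rel((\Sigma^0_1)_{1+\alpha\cdot n}\Det)\}_{n\in\omega}
\]
axiomatizes the $\Pi^1_2$ consequences of $T_\alpha$.
\end{corollary}
\begin{proof}
By induction on $n\in\omega$, $T_\alpha$ proves that $\HJ^{\alpha\cdot n}(X)$ exists.
Indeed, given $Z=\HJ^{\alpha\cdot n}(X)$, Lemma \ref{rec} applied to $\HJ^\alpha(Z)$ produces the next $\alpha$ columns $D_b$, since each is uniformly computable from $\HJ(Z\oplus D^b)$.
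The $\beta$-model $\B(\HJ(Z))$ witnesses $\BR(\alpha\cdot n+\half)$ at $X$.
So all the listed sentences are $\Pi^1_2$ consequences of $T_\alpha$, by Theorem \ref{transfinite}.

Conversely, let $T_\alpha\vdash\forall X\exists Y\theta(X,Y)$ with $\theta$ arithmetical.
We claim that, for some $n\in\omega$, $\ACAo+\WO(\alpha)$ proves that the existence of $\HJ^{\alpha\cdot n}(X)$ implies $\exists Y\theta(X,Y)$.
If not, compactness gives a model of $\ACAo+\WO(\alpha)$ with a set $C$ such that $\forall Y\lnot\theta(C,Y)$ holds and $\HJ^{\alpha\cdot n}(C)$ exists for all $n\in\omega$.
The sets computable from some $\HJ^{\alpha\cdot n}(C)$ form a submodel satisfying $\ACAo+\WO(\alpha)$.
If $A\leT\HJ^{\alpha\cdot n}(C)$, then Lemma \ref{rec} with $\gamma=\alpha\cdot n$ shows that $\HJ^\alpha(A)$ exists and is arithmetical in $\HJ^{\alpha\cdot(n+1)}(C)$.
By Lemma \ref{down}, the submodel satisfies $T_\alpha$, a contradiction.

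Applying the claim inside the models given by $\BR(\alpha\cdot n)$, we obtain $\forall X\exists Y\theta(X,Y)$.
By Theorem \ref{transfinite}, each of the two pseudo principles at level $1+\alpha\cdot n$ implies $\BR(\alpha\cdot n)$.
\end{proof}

Our results cover all Borel ranks on the side of Ramsey's theorem. We have not treated the next case.

\begin{question}
Does $\ACAo$ prove, for each $X$, that all $\Sigma^1_1(X)$ classes have homogeneous sets if and only if all $\Sigma^0_2(X)$ games are determined?
\end{question}

\end{document}
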